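\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\dot H^1}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\par\smallskip\textbf{#1}\enspace\ignorespaces}

\title{A short proof of scattering below the ground state for the three-dimensional focusing energy-critical generalized Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Chung and Han that $\X$ data below the ground state scatter for the three-dimensional focusing energy-critical generalized Hartree equation. It covers every $0<\alpha<3$, without symmetry or finite mass. The interaction Morawetz identity is applied to the critical solution minus one time-averaged free wave. The difference has mass $O(T^{1/2})$ on $[0,T]$, and this makes the error terms elementary. Coercivity follows from a one-body inequality on dyadic shells, and the critical solution is constructed without a profile decomposition.
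\end{abstract}

\tableofcontents

\section{Introduction}

In a Hartree equation the wave moves in a potential that it generates itself, through a convolution of its density. An attractive potential works against dispersion, and a ground state is an equilibrium between the two. At the energy-critical power this contest looks the same at every length scale, so the natural phase space is $\X$. A solution in that space may have infinite mass, and its center may travel. In three dimensions these two features blocked the nonradial scattering theory until very recently.

Let $0<\alpha<3$ and $p=3+\alpha$, and let $I_\alpha(x)=c_\alpha|x|^{\alpha-3}$ be the kernel of $(-\Delta)^{-\alpha/2}$ on $\R^3$. We study
\begin{equation}\label{eq}
 i\partial_tu+\Delta u+F(u)=0,\qquad
 F(u)=V_u\,b(u),\quad V_u=I_\alpha*|u|^p,\quad b(u)=|u|^{p-2}u.
\end{equation}
The space $\X$ consists of the complex $f\in L^6(\R^3)$ with $\nabla f\in L^2$, normed by $\|\nabla f\|_2$. A \emph{solution} on an interval $I$ is a function $u\in C(I;\X)$ satisfying, against Schwartz tests,
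\begin{equation}\label{duhamel}
 u(t)=e^{i(t-s)\Delta}u(s)+i\int_s^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau
 \qquad(s,t\in I).
\end{equation}

\head{The ground-state threshold.}
Put
\[
 A(f)=\|\nabla f\|_2^2,\qquad D(f)=\int V_f|f|^p,\qquad
 E(f)=\frac12A(f)-\frac1{2p}D(f).
\]
Let $W$ be the positive multiple of $(1+|x|^2)^{-1/2}$ that solves $-\Delta W=F(W)$. Then $G:=A(W)=D(W)$ and $E(W)=\frac{p-1}{2p}G$. We call $f\in\X$ \emph{subthreshold} if $E(f)<E(W)$ and $A(f)<G$.

\begin{theorem}[Scattering below the ground state]\label{main}
Let $0<\alpha<3$ and let $u_0\in\X$ be subthreshold. There is a solution $u$ on $\R$ with $u(0)=u_0$ and $\nabla u\in L^2_tL^6_x\cap L^{10}_tL^{30/13}_x$. Every solution with datum $u_0$ is a restriction of $u$, and there are $u_\pm\in\X$ with
\[
 \lim_{t\to\pm\infty}\|\nabla(u(t)-e^{it\Delta}u_\pm)\|_2=0.
\]
\end{theorem}

This theorem is due to Chung and Han \cite{CH}. They state uniqueness among solutions with $\nabla u\in L^{10}_{\rm loc}L^{30/13}$, which the formulation above includes. Our contribution is the proof. It relies on the classical inequalities of Section~\ref{s:tools} and quotes no result about a nonlinear evolution equation.

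\head{The new estimates.}
Like \cite{CH}, we reduce to a solution $u$ that is compact modulo symmetries and exclude it by an interaction Morawetz inequality. Three changes remove most of the work.

\head{1. Removing a free wave instead of the low frequencies.}
The interaction functional needs a field of finite mass. In \cite{CH} this field is $P_{>\nu}u$, whose equation carries a projection defect. On a long interval $[0,T]$ we use instead
\[
 h=u-l,\qquad l(t)=\frac1T\int_{2T}^{3T}e^{i(t-s)\Delta}u(s)\,ds.
\]
Since $l$ solves the free equation, $h$ is driven by exactly $F(u)$. The averaging makes the energy of $l$ small, and the mass of $h$ turns out to be $O(T^{1/2})$. H\"older's inequality then controls every error term. No frequency-gap estimate, temporal maximal estimate, or final recovery of mass is needed.

\head{2. Proving coercivity for one center at a time.}
The interaction is a superposition of one-body Morawetz expressions. We bound each of them from below, up to a small multiple of a maximal function, by using Sobolev's inequality on dyadic shells. This replaces the weighted Riesz estimates, the nonlinear localization formula, the Kelvin extension, and the incidence formula of \cite{CH}.

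\head{3. Obtaining compactness from one weak limit.}
We measure solutions by the single norm $\|\nabla u\|_{L^2_tL^6_x}$. A scattering weak limit is small in this norm on each of finitely many time intervals, and on each interval it can be subtracted as a perturbation. Profile decompositions, wave operators, and local smoothing are thereby avoided.

\head{Related work on the local equation.}
The defocusing quintic equation on $\R^3$ was treated by Bourgain \cite{B} for radial data and by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} in general; see also \cite{KV3}. For the focusing energy-critical equation, Kenig and Merle \cite{KM} settled the radial case in dimensions three to five. Killip and Visan \cite{KV5} treated general data in dimensions at least five, and Dodson \cite{Do} in dimension four. Su and Zhao \cite{SZ} proved the nonradial theorem in dimension three, and Chung and Han \cite{CH2} gave a version with a Gaussian weight. Both of these proofs project to high frequencies.

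\head{Hartree scattering and the sources of the argument.}
For the critical Hartree equation with quadratic density in dimensions at least five, see \cite{MXZ,LMZ}. For generalized powers, see \cite{AR} in the intercritical range, \cite{GX} for an inhomogeneous critical model, and \cite{CHH} for conditional results on \eqref{eq}. The radial case of Theorem~\ref{main} was known before \cite{CH}, where it is credited to Almuthaybiri, Peng and Saanouni.

Several ideas below are borrowed, and are reproved in the form we need. From Su and Zhao \cite{SZ} come the directional form of the ground-state gap, the freezing of the Hessian on the core, and the implicitly defined radius whose motion contributes a square. From Chung and Han \cite{CH,CH2} come the Gaussian weight, the convexity of $D$ under stretching, the identity \eqref{chord}, and the choice of terminal times. The uniform $L^4$ bound and its frequency bootstrap appear in \cite{SZ,CH}, following \cite{KV5}. Our proof is shorter because it never decomposes $V_u$. The minimal-energy scheme is that of \cite{KM}, the removal of a bubble goes back to \cite{B}, and the no-waste formula is from \cite{TVZ}. The phase reduction follows \cite{PV}. The uniqueness argument and the pairing of past with future Duhamel terms follow \cite{CKSTT}. A time average also replaces a frequency truncation in \cite{ISP}, for a mass-critical equation with a potential.

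\head{Outline of the proof.}
If the theorem fails, there is a nonzero solution on $[0,\infty)$ that is compact modulo symmetries and has bounded spatial scale. It is bounded in $L^4_x$. Write $\int_0^T\|u\|_4^4\,dt=T\beta^2$, and let $\eta$ be the $\X$ norm of $l$. Along a sequence $T\to\infty$ we show that $\eta\to0$ and $\|h\|_2^2\lesssim T^{1/2}\beta^2$. The interaction inequality for $h$ then gives
\[
 T\beta^2\lesssim \eta\,T\beta^2+T^{3/4}\beta^3 .
\]
This is impossible, because $\beta$ is positive and bounded.

\head{Conventions and organization.}
Implicit constants may depend on $\alpha$. From Section~\ref{s:crit} on they may also depend on the critical set and on the solution selected there. They never depend on $T$, on a frequency, or on a radius. We write $P_N$ and $P_{\le N}$ for smooth Littlewood--Paley projections, $N\in2^{\mathbb Z}$, and $B_R=B(0,R)$. The maps $\TT_{r,y}f(x)=r^{-1/2}f((x-y)/r)$ preserve $A$, $D$ and $E$. Together with the time change $t\mapsto t/r^2$ they act on solutions, as does $u(t)\mapsto\overline{u(-t)}$.

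Section~\ref{s:tools} lists the tools, Section~\ref{s:local} constructs the flow, and Section~\ref{s:crit} produces the critical solution. Section~\ref{s:L4} proves its $L^4$ bound. Section~\ref{s:coer} contains the coercivity estimate, and Section~\ref{s:rigid} reaches the contradiction.

\section{The energy space and classical inequalities}\label{s:tools}

\subsection{Quoted estimates}

We use freely the inequalities of Sobolev, Gagliardo--Nirenberg, Hardy and Bernstein, Rellich's theorem, and the $L^s$ bounds for the Riesz transforms and the Hardy--Littlewood maximal operator. The other inputs are as follows.

\begin{theorem}[Classical estimates]\label{tools}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Hardy--Littlewood--Sobolev, or HLS, and sharp constants \cite{Au,Ta,L}.)} For $0<a<3$ and $1<s<3/a$, convolution with $I_a$ maps $L^s$ to $L^{\tilde s}$, where $1/\tilde s=1/s-a/3$. The function $W$ is extremal for $\|f\|_6\le C\|\nabla f\|_2$, and $W^p$ is extremal for $\int(I_\alpha*d)d\le C\|d\|_{6/p}^2$. Hence
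\begin{equation}\label{sharp}
 D(f)\le G^{1-p}A(f)^p\qquad(f\in\X).
\end{equation}
\item[(b)] \textup{(Dispersion and Strichartz \cite{KT}.)} One has $\|e^{it\Delta}f\|_\infty\lesssim|t|^{-3/2}\|f\|_1$. If $i\partial_tv+\Delta v=F_1+F_2$ on an interval containing $t_0$, then
\[
 \|v\|_{L^\infty_tL^2_x}+\|v\|_{L^2_tL^6_x}
 \lesssim\|v(t_0)\|_2+\|F_1\|_{L^1_tL^2_x}+\|F_2\|_{L^2_tL^{6/5}_x}.
\]
\item[(c)] \textup{(Refined Sobolev \cite{GMO}.)} For $f\in\X$,
\begin{equation}\label{refined}
 \|f\|_4^2\lesssim\|\nabla f\|_2\sup_NN^{-1}\|P_Nf\|_\infty,\qquad
 \|f\|_6^3\lesssim\|\nabla f\|_2\sup_NN^{-1}\|P_Nf\|_\infty^2.
\end{equation}
\end{enumerate}
\end{theorem}

Dilating the three coordinates separately in Sobolev's inequality gives
\begin{equation}\label{product}
 \|f\|_6^3\lesssim\|\partial_1f\|_2\|\partial_2f\|_2\|\partial_3f\|_2 .
\end{equation}

\subsection{The Hartree potential}

The exponents $6/p$ and $6/(3-\alpha)$ are conjugate, and $I_\alpha$ maps the first space to the second. We will often use H\"older's inequality in the form
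\begin{equation}\label{holder}
 \big\||f|^{p-1}\big\|_{6/p}\le\|f\|_4^2\|f\|_6^\alpha .
\end{equation}

\begin{lemma}[Potential bounds]\label{potential}
The map $F:L^6\to L^{6/5}$ is real $C^1$, with $\|F(f)\|_{6/5}\lesssim\|f\|_6^{2p-1}$. For $f\in\X$,
\[
 \|V_f\|_{6/(3-\alpha)}+\|\nabla V_f\|_{6/(5-\alpha)}\lesssim\|\nabla f\|_2^p,\qquad
 \|F(f)\|_1\lesssim\|f\|_4^2\|f\|_6^{2p-3}.
\]
\end{lemma}
\begin{proof}
The maps $f\mapsto|f|^p\in L^{6/p}$ and $f\mapsto b(f)\in L^{6/(p-1)}$ are $C^1$ on $L^6$. So HLS and \eqref{holder} give everything except the bound on $\nabla V_f$. If $\alpha<1$, apply HLS to $\nabla|f|^p\in L^{6/(5+\alpha)}$. If $\alpha\ge1$, then $\nabla V_f$ is the Riesz transform of $(-\Delta)^{-(\alpha-1)/2}|f|^p\in L^{6/(5-\alpha)}$.
\end{proof}

\begin{lemma}[Weak limits]\label{weak}
If $f_n\rightharpoonup f$ in $\X$, then $F(f_n)\rightharpoonup F(f)$ in $L^{6/5}$, and
\[
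 A(f_n)=A(f)+A(f_n-f)+o(1),\qquad E(f_n)=E(f)+E(f_n-f)+o(1).
\]
\end{lemma}
\begin{proof}
By Rellich's theorem we may assume that $f_n\to f$ almost everywhere and in $L^s_{\rm loc}$ for $s<6$. Then $V_{f_n}\rightharpoonup V_f$ in $L^{6/(3-\alpha)}$ and $b(f_n)\to b(f)$ in $L^{6/p}_{\rm loc}$, which proves the first claim. The splitting of $A$ is orthogonality. For $D$ we argue as in \cite{BL,MVS}. The inequality $\big||z+z'|^p-|z|^p\big|\le\eps|z|^p+C_\eps|z'|^p$ and dominated convergence give $|f_n|^p-|f_n-f|^p\to|f|^p$ in $L^{6/p}$. Also $|f_n-f|^p\rightharpoonup0$ in that space. Now expand the bounded bilinear form that defines $D$.
\end{proof}

\section{Local theory, conservation, and stability}\label{s:local}

Fix $\gamma>6$ so close to $6$ that
\begin{equation}\label{gamma}
 \frac p\gamma>\frac\alpha3,\qquad\frac{2p-2}\gamma-\frac\alpha3>\frac13 .
\end{equation}
Put $\vartheta=\frac12-\frac3\gamma$ and
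\[
 Z_I(u)=\|\nabla u\|_{L^2(I;L^6)},\qquad
 Y_I(u)=Z_I(u)+\|u\|_{L^{2/\vartheta}(I;L^\gamma)}.
\]
The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
 Y_I(u)\lesssim Z_I(u)+\|u\|_{L^\infty(I;L^6)}^{1-\vartheta}Z_I(u)^\vartheta .
\end{equation}

\subsection{Nonlinear estimates}

Homogeneity and scaling reduce the estimates to bounded functions, for which the exponents leave room to spare.

\begin{lemma}[Source bounds]\label{source}
If $u$ and $v$ are bounded by $m$ in $L^\infty(I;L^6)$, and $Z_I(u),Z_I(v)\le\zeta$, then
\begin{align}
 \|\nabla F(u)\|_{L^1(I;L^2)}&\lesssim m^{2p-3}Z_I(u)^2,\label{N1}\\
 \|\nabla(F(u)-F(v))\|_{L^1(I;L^2)}&\lesssim_m(\zeta+\zeta^{2-\vartheta})\,Y_I(u-v).\label{N2}
\end{align}
\end{lemma}
\begin{proof}
At a fixed time put $d=u-v$ and $z=\|\nabla u\|_6+\|\nabla v\|_6$. We claim that
\begin{equation}\label{N0}
 \|\nabla(F(u)-F(v))\|_2\lesssim
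 m^{2p-3}z\|\nabla d\|_6+m^{2p-4+\vartheta}z^{2-\vartheta}\|d\|_\gamma .
\end{equation}
H\"older's inequality in time then gives \eqref{N2}. The case $v=0$, with $\|u\|_\gamma\lesssim m^{1-\vartheta}z^\vartheta$, gives \eqref{N1}.

Under $u\mapsto cu(\nu\,\cdot)$, $v\mapsto cv(\nu\,\cdot)$, both sides of \eqref{N0} are multiplied by $c^{2p-1}\nu^{-\alpha-1/2}$. So we may take $m=z=1$. Then $u$ and $v$ are bounded in $L^\gamma\cap L^\infty$, and $\|d\|_\infty\lesssim\|d\|_\gamma+\|\nabla d\|_6$. We have
\[
 \nabla F(u)=V_u\nabla b(u)+(I_\alpha*\nabla|u|^p)\,b(u).
\]
Since $p>3$, the difference $\nabla F(u)-\nabla F(v)$ is dominated by a sum of terms
\[
 (I_\alpha*f_1)f_2\,g\qquad\text{and}\qquad(I_\alpha*(f_3\,g))f_4 .
\]
Here $g$ is one of $|\nabla u|,|\nabla v|,|\nabla d|$, and $f_1,\dots,f_4$ are products of powers of $|u|+|v|$ and $|d|$, of degrees $p$, $p-2$, $p-1$, $p-1$. Each term contains exactly one factor $|d|$ or $|\nabla d|$. Place $g$ in $L^6$ and all other factors in $L^\gamma\cap L^\infty$.

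By \eqref{gamma}, $(I_\alpha*f_1)f_2$ lies in $L^\infty$ and in the Lebesgue space with reciprocal exponent $\frac{2p-2}\gamma-\frac\alpha3>\frac13$. Hence it lies in $L^3$. For the second type, HLS puts $I_\alpha*(f_3g)$ in $L^s$, where $\frac1s=\frac{p-1}\gamma+\frac16-\frac\alpha3\in(0,\frac12)$. Moreover $f_4\in L^{\gamma/(p-1)}\cap L^\infty$ and $\frac1s+\frac{p-1}\gamma>\frac12$. Both types therefore belong to $L^2$, with the bound \eqref{N0}.
\end{proof}

\subsection{The flow and its conservation laws}

\begin{proposition}[The maximal flow]\label{flow}\leavevmode
\begin{enumerate}
\item[(a)] For each $B$ there is $\zeta_0>0$ such that, if $0\in I$, $\|\nabla f\|_2\le B$ and $Z_I(e^{it\Delta}f)\le\zeta_0$, there is a solution on $I$ with datum $f$ and $Z_I(u)\le2\zeta_0$.
\item[(b)] Two solutions that agree at one time agree on their common interval. Thus each datum has a maximal solution, on an interval $(T_-,T_+)$, and $Z$ is finite on compact subintervals.
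\item[(c)] If $u$ is bounded in $\X$ and $Z_{[0,T_+)}(u)<\infty$, then $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $\X$. The same holds backward in time.
\item[(d)] The energy $E(u(t))$ is constant.
\item[(e)] Let $l=e^{it\Delta}l_0$ with $l_0\in\X$, and suppose that $h=u-l$ lies in $L^2$ at one time. Then $h\in C_tH^1$, $i\partial_th+\Delta h=-F(u)\in L^1_{\rm loc}H^1$, and
\begin{equation}\label{mass}
 \frac d{dt}\|h\|_2^2=2\im\int F(u)\,\bar l .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Strichartz, \eqref{GN} and Lemma~\ref{source}, the Duhamel map is a contraction of
\[
 \{u\in C(I;\X):\ \sup_I\|\nabla u\|_2\le B+1,\ Z_I(u)\le2\zeta_0\}
\]
for the norm $\sup_I\|\nabla u\|_2+Z_I(u)$.

(b) Let $u(0)=v(0)$ and $d=u-v$. Since $F$ is $C^1$, we can choose $\phi\in C_c^\infty$ near $u(0)$, and a short interval $I\ni0$, on which
\[
 \|F(u)-F(v)-F'(\phi)d\|_{6/5}\le\eps\|d\|_6 .
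\]
As $\phi$ has compact support and $6/p<2$, we also have $\|F'(\phi)d\|_{6/5}\le C_\phi\|d\|_2$. By Strichartz, $\|d\|_{L^\infty L^2}+\|d\|_{L^2L^6}$ is finite and is at most $C\eps\|d\|_{L^2L^6}+CC_\phi|I|^{1/2}\|d\|_{L^\infty L^2}$. Hence $d=0$ near $t=0$, and connectedness finishes the argument.

(c) By \eqref{N1}, $F(u)\in L^1([0,T_+);\X)$. So $e^{-it\Delta}u(t)$ converges as $t\to T_+$. If $T_+$ were finite, (a) would extend $u$.

(d) Let $u_\eps=e^{\eps\Delta}u\in C^1_t\X$. Then $\partial_tu_\eps=ig_\eps+iR_\eps$, where
\[
 g_\eps=\Delta u_\eps+F(u_\eps)\in H^1,\qquad R_\eps=e^{\eps\Delta}F(u)-F(u_\eps).
\]
Since $E'(u_\eps)[v]=-\re\int\bar g_\eps v$, the term $ig_\eps$ contributes nothing, and $|\frac d{dt}E(u_\eps)|\lesssim\|\nabla R_\eps\|_2$. On compact intervals this tends to zero in $L^1_t$, by Lemma~\ref{source}.

(e) Locally in time, $F(u)\in L^\infty_tL^{6/5}\cap L^1_t\X\subset L^1_tH^1$. The linear mass identity gives $\frac d{dt}\|h\|_2^2=-2\im\int F(u)\bar h$, and $F(u)\bar u$ is real.
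\end{proof}

If $A(f)\le G$, then \eqref{sharp} gives $D(f)\le A(f)$, so that
\begin{equation}\label{trap}
 \frac{A(f)}G\,E(W)\le E(f)\le\frac12A(f).
\end{equation}
By continuity and conservation of energy, a solution with subthreshold datum remains subthreshold. In particular it is bounded in $\X$ by $\sqrt G$. All solutions from now on are subthreshold.

\subsection{Stability}

In the next lemma the two data need not be close in $\X$.

\begin{lemma}[Perturbation]\label{stab}
For every $L$ there are $\eps_L,C_L>0$ with the following property. Let $v$ be a solution on $I\ni t_0$ with $Z_I(v)\le L$, and let $u$ be a maximal solution defined at $t_0$. Put $d_0=u(t_0)-v(t_0)$, and suppose that $\eps:=Z_I(e^{i(t-t_0)\Delta}d_0)\le\eps_L$. Then $u$ is defined on $I$, and
\[
 Z_I(u-v)\le C_L\eps^\vartheta\le1,\qquad
 \sup_I\|u-v\|_{\X}\le\|d_0\|_{\X}+C_L\eps^\vartheta .
\]
\end{lemma}
\begin{proof}
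We work forward in time. Put
\[
 \Phi(t)=\eps^\vartheta+\|\nabla(F(u)-F(v))\|_{L^1([t_0,t];L^2)}.
\]
Strichartz and \eqref{GN} give $Y_{[t_0,t]}(u-v)\le C\Phi(t)$. Divide $I$ at points $t_k$ into $J=J(L)$ intervals on which $Z(v)\le\zeta$, where $\zeta$ is a small constant. As long as $C\Phi(t)\le\zeta$, \eqref{N2} gives $\Phi(t)\le\Phi(t_k)+\frac12\Phi(t)$ for $t\in[t_k,t_{k+1}]$. Hence $\Phi\le2^J\eps^\vartheta$. If $\eps_L$ is small, a continuity argument shows that this bound persists while $u$ exists. Proposition~\ref{flow}(c) then extends $u$ to $I$, and Strichartz gives both estimates.
\end{proof}

\section{The critical set and the choice of a half-line}\label{s:crit}

Let $\mathcal L(e)$ be the supremum of $Z_{(T_-,T_+)}(u)$ over maximal subthreshold solutions of energy at most $e$. It is finite for small $e$, by \eqref{trap} and Proposition~\ref{flow}(a). Put
\[
 E_c=\sup\{e<E(W):\mathcal L(e)<\infty\}>0.
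\]
We must show that $E_c=E(W)$. \emph{Until the final proof we assume that $E_c<E(W)$.}

Write $Z^+$ and $Z^-$ for the norms on $[0,T_+)$ and $(T_-,0]$. A sequence of maximal solutions is \emph{critical} if $\limsup E(u_n)\le E_c$ and both $Z^\pm(u_n)\to\infty$. Such sequences exist, by the definition of $E_c$ and time translation.

Let $\CC$ be the set of subthreshold data of energy at most $E_c$ for which $Z^+=Z^-=\infty$. This set omits $0$ and is invariant under the flow, the maps $\TT_{r,y}$, and conjugation. By Lemma~\ref{stab} and Proposition~\ref{flow}(c), any strong limit of the data of a critical sequence lies in $\CC$.

\subsection{Compactness modulo symmetries}

\begin{lemma}[Nonzero weak limits are strong]\label{strong}
If $(u_n)$ is critical and $u_n(0)\rightharpoonup\phi\ne0$ in $\X$, then $u_n(0)\to\phi$ in $\X$.
\end{lemma}
\begin{proof}
Suppose not. By \eqref{trap}, $\limsup A(u_n(0))<G$. Lemma~\ref{weak} and \eqref{trap} then show that $A(\phi)<G$ and $0<E(\phi)<E_c$. Hence the solution $v$ with datum $\phi$ is global, with $Z_\R(v)<\infty$. Put $e=E_c-E(\phi)/2$ and $L=\mathcal L(e)<\infty$. Divide $[0,\infty)$ into finitely many intervals $I_k$, with left endpoints $t_k$, on which $Z(v)$ is so small that
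\begin{equation}\label{divide}
 Z_{I_k}\big(e^{i(t-t_k)\Delta}v(t_k)\big)\le Z_{I_k}(v)+CZ_{I_k}(v)^2\le\eps_L .
\end{equation}
We show by induction on $k$ that, for large $n$, $u_n$ is defined on $I_k$ and $Z_{I_k}(u_n)\le L+1$. This contradicts $Z^+(u_n)\to\infty$.

Assume the claim for the earlier intervals. We first check that $u_n(t_k)\rightharpoonup v(t_k)$. On $[0,t_k]$ the functions $u_n$ are bounded in $\X$, and $\partial_tu_n$ is bounded in $\dot H^{-1}$. So every subsequence has a further subsequence that converges weakly at every time. The limit has finite $Z$ norm and, by Lemma~\ref{weak}, satisfies \eqref{duhamel}. It is continuous in $\X$ by \eqref{N1}, and therefore equals $v$.

By Lemma~\ref{weak} and conservation of energy, $u_n(t_k)-v(t_k)$ is subthreshold with energy at most $e$ for large $n$. The solution with this value at time $t_k$ is global, and its $Z$ norm is at most $L$. At time $t_k$ it differs from $u_n$ by $v(t_k)$. Thus \eqref{divide} and Lemma~\ref{stab} give $Z_{I_k}(u_n)\le L+1$.
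\end{proof}

A nonzero weak limit can always be found at a nearby time.

\begin{proposition}[Compactness]\label{compact}
If $(u_n)$ is critical, then along a subsequence $\TT_{r_n,y_n}u_n(0)$ converges in $\X$ to an element of $\CC$, for suitable $r_n$ and $y_n$.
\end{proposition}
\begin{proof}
By Strichartz and \eqref{N1} there is a constant $L_0$ such that
\[
 Z_I(u)\le\tfrac12L_0+C\|u\|_{L^\infty(I;L^6)}^{2p-3}Z_I(u)^2 .
\]
So every interval with $Z_I(u)=L_0$ contains a time at which $\|u\|_6\gtrsim1$. Choose $t_n\ge0$ with $Z_{[0,t_n]}(u_n)\le L_0$ and $\|u_n(t_n)\|_6\gtrsim1$. By \eqref{refined} there are $N_n$ and $x_n$ with $|P_{N_n}u_n(t_n,x_n)|\gtrsim N_n^{1/2}$.

Use the symmetries to move $(t_n,x_n,N_n)$ to $(0,0,1)$. We obtain a critical sequence $\tilde u_n$ whose data have a nonzero weak limit along a subsequence. By Lemma~\ref{strong}, $\tilde u_n(0)\to v(0)$ strongly, where $v$ is a solution with values in $\CC$.

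The original time $0$ has become a time $s_n\le0$ with $Z_{[s_n,0]}(\tilde u_n)\le L_0$. Choose $s_*<0$ in the lifespan of $v$ with $Z_{[s_*,0]}(v)>L_0$. By Lemma~\ref{stab}, $s_n\in[s_*,0]$ for large $n$. Along a subsequence $s_n\to s$, and then $\tilde u_n(s_n)\to v(s)$.
\end{proof}

Thus $\CC$ is nonempty and sequentially compact modulo symmetries. In particular $\inf_{f\in\CC}\|f\|_6>0$. Define the \emph{scale} $r(f)>0$ of a nonzero $f\in\X$ by
\[
 \|\nabla e^{r(f)^2\Delta}f\|_2=\tfrac12\|\nabla f\|_2 .
\]
It is continuous in $f$, and $r(\TT_{\nu,y}f)=\nu\,r(f)$. It follows that every sequence in $\{f\in\CC:r(f)=1\}$ has a subsequence converging in $\CC$ after translations alone. This set is therefore totally bounded modulo translations. By density of $C_c^\infty$, for each $\kappa>0$ there is a finite set $\mathcal F_\kappa\subset C_c^\infty$ such that
\begin{equation}\label{net}
 \text{each }f\in\CC\text{ satisfies }\|f-\TT_{r(f),y}\phi\|_{\X}\le\kappa
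 \text{ for some }\phi\in\mathcal F_\kappa,\ y\in\R^3 .
\end{equation}

\subsection{Global existence and bounded scale}

\begin{proposition}[A half-line of bounded scale]\label{halfline}
There is a solution $u$ on $[0,\infty)$ with $u(t)\in\CC$ and $r(u(t))\le1$ for all $t\ge0$.
\end{proposition}
\begin{proof}
We first show that every maximal solution in $\CC$ is global. Suppose that $T_+<\infty$. By \eqref{net}, Proposition~\ref{flow}(a) and scaling, $r(u(s))^2\lesssim T_+-s$. Since $\|\TT_{r,y}\phi\|_2=r\|\phi\|_2$, \eqref{net} shows that $e^{i(t-s)\Delta}u(s)\rightharpoonup0$ as $s\to T_+$. Now \eqref{duhamel} and Strichartz give
\[
 \|u(t)\|_2\lesssim\|F(u)\|_{L^2((t,T_+);L^{6/5})}\lesssim(T_+-t)^{1/2}.
\]
The mass is conserved, by \eqref{mass} with $l=0$. Hence $u=0$, a contradiction. Time reversal gives $T_-=-\infty$.

Take any solution $u$ in $\CC$. If $r(u(t))$ is bounded on $[0,\infty)$, a rescaling finishes the proof. Otherwise choose $t_n$ with $r(u(t_n))=\max_{[0,t_n]}r(u(t))\to\infty$. Move $t_n$ to $0$, rescale and translate. We obtain solutions $u_n$ with $r(u_n(0))=1$ and, along a subsequence, $u_n(0)\to v(0)\in\CC$. The solution $v$ is global, and $u_n\to v$ in $\X$ locally uniformly in time.

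The original time $0$ has become a time $s_n<0$ with $r(u_n(s_n))\to0$. Continuity of $r$ forces $s_n\to-\infty$. As $r(u_n(s))\le1$ on $[s_n,0]$, we get $r(v(s))\le1$ for all $s\le0$. The solution $\overline{v(-t)}$ has the required properties.
\end{proof}

From now on $u$ denotes this solution.

\section{The no-waste formula and spatial integrability}\label{s:L4}

\subsection{Consequences of bounded scale}

We have $\|\nabla\TT_{r,y}\phi\|_1=r^{3/2}\|\nabla\phi\|_1$ and $r(u(t))\le1$. So \eqref{net} places $\nabla u(t)$ within $\kappa$, in $L^2$, of a function whose $L^1$ norm is at most $C_\kappa$. Bernstein's inequality and the dispersive estimate therefore give
\begin{gather}
 \lim_{N\to0}\,\sup_{t\ge0}\|\nabla P_{\le N}u(t)\|_2=0,\label{low}\\
 \lim_{\tau\to\infty}\,\sup_{|s-s'|\ge\tau}
 \big|\langle e^{-is\Delta}u(s),e^{-is'\Delta}u(s')\rangle_{\X}\big|=0.\label{decor}
\end{gather}
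For the same reason $e^{-is\Delta}u(s)\rightharpoonup0$ as $s\to\infty$. Hence \eqref{duhamel} yields the no-waste formula
\begin{equation}\label{nowaste}
 e^{i(t-s)\Delta}u(s)=-i\int_s^\infty e^{i(t-\tau)\Delta}F(u(\tau))\,d\tau
 \qquad(s\ge0,\ t\in\R),
\end{equation}
where the improper integral converges in distributions. We combine it with
\begin{equation}\label{kernel}
 \|e^{i\tau\Delta}P_Nf\|_\infty\lesssim\min(N^3,|\tau|^{-3/2})\|P_Nf\|_1,\qquad
 \int_0^\infty\min(N^3,\tau^{-3/2})\,d\tau=3N .
\end{equation}

\subsection{The quartic bound}

Only the local factor $b(u)$ has to be split in frequency.

\begin{proposition}[Spatial integrability]\label{L4}
The function $\mu(t)=\|u(t)\|_4^2$ is bounded on $[0,\infty)$, and $\|F(u(t))\|_1\lesssim\mu(t)$.
\end{proposition}
\begin{proof}
Let $0<\kappa<1$. By \eqref{low}, choose $N_0$ such that $\|\nabla P_{\le N}u(t)\|_2\le\kappa$ for all $N\le N_0$ and $t\ge0$. For $\eps>0$ put
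\[
 \omega(N)=N+\sqrt{\eps N},\qquad S=\sup_{t\ge0}\,\sup_N\frac{\|P_Nu(t)\|_\infty}{\omega(N)} .
\]
Bernstein's inequality gives $\|P_Nu\|_\infty\lesssim N^{1/2}$, so $S$ is finite.

Fix $N\le N_0$, and write $v=P_{\le N}u$ and $d=u-v$. Then
\[
 \|v\|_\infty\lesssim S\omega(N),\qquad\|v\|_6\lesssim\kappa,\qquad
 \|d\|_2\lesssim N^{-1},\qquad\|d\|_4^2\lesssim N_0^{-1/2}+\kappa S\frac{\omega(N)}N .
\]
For the last bound, interpolate $P_{>N_0}u$ between $L^2$ and $L^6$, and apply \eqref{refined} to $P_{\le N_0}u-v$, noting that $\omega(N)/N$ is decreasing.

Since $|b(u)-b(v)|\lesssim|d|^{p-1}+|d||v|^{p-2}$, Lemma~\ref{potential} and \eqref{holder} give
\begin{align*}
 \|V_u(b(u)-b(v))\|_1&\lesssim\|d\|_4^2+\|d\|_2\|v\|_\infty\|v\|_6^\alpha,\\
 \|\nabla(V_ub(v))\|_1&\lesssim\|v\|_\infty\Big(\|\nabla V_u\|_{6/(5-\alpha)}\|v\|_6^{1+\alpha}
 +\|V_u\|_{6/(3-\alpha)}\|v\|_6^\alpha\|\nabla v\|_2\Big).
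\end{align*}
Using $\|P_Nf\|_1\lesssim\min(\|f\|_1,N^{-1}\|\nabla f\|_1)$, we obtain
\[
 \|P_NF(u)\|_1\lesssim N_0^{-1/2}+(\kappa+\kappa^\alpha)S\frac{\omega(N)}N .
\]
By \eqref{nowaste} with $s=t$, and by \eqref{kernel},
\[
 \|P_Nu(t)\|_\infty\lesssim NN_0^{-1/2}+(\kappa+\kappa^\alpha)S\omega(N).
\]
For $N>N_0$ the same inequality follows from Bernstein's. Thus $S\lesssim N_0^{-1/2}+(\kappa+\kappa^\alpha)S$. Fixing $\kappa$ small gives $S\lesssim N_0^{-1/2}$, uniformly in $\eps$. Let $\eps\to0$ and apply \eqref{refined}. The bound on $F(u)$ is contained in Lemma~\ref{potential}.
\end{proof}

\section{Gaussian coercivity}\label{s:coer}

The estimates of this section concern a fixed time. None of their constants depends on the mass.

\subsection{The weight and the pressure}

For $\lambda>0$, define a smooth radial function $a_\lambda$, up to a constant, by
\[
 \psi_\lambda(x)=e^{-|x|^2/(2\lambda^2)},\qquad
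 w_\lambda(x)=\frac1\lambda\int_0^1\psi_\lambda(sx)\,ds,\qquad
 \nabla a_\lambda(x)=w_\lambda(x)\,x .
\]
The Hessian $H_\lambda=D^2a_\lambda$ has the eigenvalue $\psi_\lambda/\lambda\in(0,w_\lambda]$ in the radial direction, and the eigenvalue $w_\lambda$ on the orthogonal plane. Direct differentiation gives
\begin{equation}\label{weight}
\begin{gathered}
 w_\lambda\sim(\lambda+|x|)^{-1},\qquad|\nabla a_\lambda|\le2,\qquad
 |\nabla H_\lambda|\lesssim w_\lambda/\lambda,\\
 \partial_\lambda\nabla a_\lambda=\nabla\psi_\lambda,\qquad
 -\Delta^2a_\lambda=2\lambda^{-3}\psi_\lambda-\lambda^{-1}\Delta\psi_\lambda .
\end{gathered}
\end{equation}
Because $w_\lambda$ is radially decreasing,
\begin{equation}\label{chord}
\begin{aligned}
 &2(\nabla a_\lambda(x)-\nabla a_\lambda(x'))\cdot(x-x')-(w_\lambda(x)+w_\lambda(x'))|x-x'|^2\\
 &\qquad=(w_\lambda(x)-w_\lambda(x'))(|x|^2-|x'|^2)\le0 .
\end{aligned}
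\end{equation}
For a Lipschitz vector field $q$ define the \emph{pressure}
\begin{gather*}
 \Pi_q(f)=\iint k_q(x,x')\,I_\alpha(x-x')|f(x)|^p|f(x')|^p\,dx\,dx',\\
 k_q(x,x')=\frac{p-2}p\dv q(x)+\frac{3-\alpha}p\,\frac{(q(x)-q(x'))\cdot(x-x')}{|x-x'|^2}.
\end{gather*}

\begin{lemma}[Pressure identity]\label{pressure}
If $f\in W^{1,6}$ and $q\in C^1\cap W^{1,\infty}$, then
\[
 \re\int\overline{F(f)}\,(2q\cdot\nabla f+f\dv q)=\Pi_q(f).
\]
\end{lemma}
\begin{proof}
With $d=|f|^p\in W^{1,6/p}$, the left side is $\int V_f(\frac2pq\cdot\nabla d+d\dv q)$. Replace $I_\alpha$ by $c_\alpha(|x|^2+\eps)^{(\alpha-3)/2}$, integrate by parts, and symmetrize in $x,x'$ the term where the derivative falls on the kernel. That integrand is then $O(\|Dq\|_\infty I_\alpha(x-x')d(x)d(x'))$. By HLS and dominated convergence we may let $\eps\to0$.
\end{proof}

\subsection{Constant Hessians and the exterior region}

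The two threshold conditions enter through the following lemma, taken from \cite{CH}.

\begin{lemma}[Directional gap]\label{gap}
Let $g\ne0$ be real and subthreshold, and put $\delta=2(E(W)-E(g))/G$. For every symmetric matrix $H\ge0$,
\[
 \Pi_{Hx}(g)\le2(1-\delta)\int H\nabla g\cdot\nabla g .
\]
\end{lemma}
\begin{proof}
By linearity and rotation we may take $Hx=x_1e_1$. Put $A_1=\|\partial_1g\|_2^2$, which is positive by \eqref{product}. Let $d=|g|^p$ and $g_s(x)=s^{1/4}g(s^{1/2}x_1,x_2,x_3)$. Then $A(g_s)=A(g)+(s-1)A_1$, and
\begin{align*}
 D(g_s)&=s^{p/2-1}\iint I_\alpha\big(s^{-1/2}(x_1-x_1'),x_2-x_2',x_3-x_3'\big)d(x)d(x')\,dx\,dx'\\
 &=c\int s\Big(\xi_1^2+\frac{\xi_2^2+\xi_3^2}s\Big)^{-\alpha/2}|\widehat d(\xi)|^2\,d\xi .
\end{align*}
The Fourier form extends from test functions to $d\in L^{6/p}$ by HLS and Hausdorff--Young. The first line shows that the derivative at $s=1$ is $\frac p2\Pi_{Hx}(g)$. The second shows that $D(g_s)$ is convex in $s$, since $s\varphi(1/s)$ is convex whenever $\varphi$ is.

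Choose $s>1$ with $A(g_s)=G$. By convexity and \eqref{sharp}, $D(g)+\frac p2(s-1)\Pi_{Hx}(g)\le G$. Hence
\[
 \frac{\Pi_{Hx}(g)}{2A_1}\le\frac{G-D(g)}{p(G-A(g))}
 =1-\frac{2(E(W)-E(g))}{G-A(g)}\le1-\delta .\qedhere
\]
\end{proof}

For $0\le g\in\X$ and $y\in\R^3$ put
\[
 X_\lambda(y)=\int H_\lambda(x-y)\nabla g(x)\cdot\nabla g(x)\,dx,\qquad
 \MM_\lambda(y)=\sup_{R\ge\lambda}R^{-3}\int_{B(y,R)}g^2 .
\]
Far from $y$, the form $X_\lambda(y)$ controls only two of the three derivatives of $g$. Since $p>3$, two are enough.

\begin{lemma}[Shell estimate]\label{shell}
For every nonnegative $V\in L^{6/(3-\alpha)}$,
\[
 \int w_\lambda(x-y)V(x)g(x)^p\,dx
 \lesssim\|V\|_{6/(3-\alpha)}\|\nabla g\|_2^{p-2}\big(X_\lambda(y)+\MM_\lambda(y)\big).
\]
\end{lemma}
\begin{proof}
By scaling and translation take $\lambda=1$ and $y=0$. Let $\Omega_1=B_1$ and $\Omega_1^*=B_2$. For $R=2,4,\dots$ let $\Omega_R=B_R\setminus B_{R/2}$ and $\Omega_R^*=B_{2R}\setminus B_{R/4}$. Put
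\[
 e_R=\int_{\Omega_R^*}\big(|\nabla g|^2+R^{-2}g^2\big),
\]
so that $\sum_Re_R\lesssim\|\nabla g\|_2^2$ by Hardy's inequality.

For $R\ge2$, cut $g$ off to finitely many spherical coordinate patches in $\Omega_R^*$ and apply \eqref{product} in those coordinates. One derivative is radial and two are angular, so
\[
 \|g\|_{L^6(\Omega_R)}^3\lesssim e_R^{1/2}\int_{\Omega_R^*}\big(|\nabla_{\rm ang}g|^2+R^{-2}g^2\big)
 \lesssim e_R^{1/2}R\,\big(X_1(0)+\MM_1(0)\big).
\]
The final bound also holds for $R=1$, because $H_1$ is uniformly positive on $B_2$. The integral in the lemma is thus at most a constant times
\[
 \sum_RR^{-1}\|V\|_{L^{6/(3-\alpha)}(\Omega_R)}\|g\|_{L^6(\Omega_R)}^{3+\alpha}
 \lesssim\big(X_1(0)+\MM_1(0)\big)\sum_R\|V\|_{L^{6/(3-\alpha)}(\Omega_R)}\|g\|_{L^6(\Omega_R)}^\alpha e_R^{1/2}.
\]
Apply H\"older's inequality to the last sum, using $\frac{3-\alpha}6+\frac\alpha6+\frac12=1$.
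\end{proof}

The two lemmas combine near the critical set.

\begin{proposition}[One-body coercivity]\label{onebody}
For every $\eps>0$ there are $\Lambda\ge1$ and $\eta_0>0$ with the following property. If $f\in\CC$, $\|h-f\|_{\X}\le\eta_0$, $\lambda\ge\Lambda r(f)$ and $g=|h|$, then for every $y\in\R^3$
\[
 \Pi_{\nabla a_\lambda(\cdot-y)}(g)\le2X_\lambda(y)+\eps\MM_\lambda(y).
\]
\end{proposition}
\begin{proof}
Let $\kappa>0$ be small and take $\eta_0=\kappa$. The constants in this proof do not depend on $\kappa$. By \eqref{net} and the symmetries we may assume that $r(f)=1$ and $\|h-\phi\|_{\X}\le2\kappa$ for some $\phi\in\mathcal F_\kappa$. Since $|\nabla g|\le|\nabla h|$, the function $g$ is subthreshold, $\|g\|_6\gtrsim1$, and Lemma~\ref{gap} holds with $\delta_0=(E(W)-E_c)/G$ in place of $\delta$.

As $\mathcal F_\kappa$ is finite, there is $L=L(\kappa)\ge1$ such that
\begin{equation}\label{tails}
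 \|\nabla g\|_{L^2(|x|>L)}+\|g\|_{L^6(|x|>L)}+\|V_g\|_{L^{6/(3-\alpha)}(|x|>L)}\lesssim\kappa .
\end{equation}
Take $\Lambda=L/\kappa$. Write $q=\nabla a_\lambda(\cdot-y)$, $H=H_\lambda(y)$ and $X^0=\int H\nabla g\cdot\nabla g$. By \eqref{product}, every directional derivative of $g$ has norm $\gtrsim1$, so $X^0\gtrsim w_\lambda(y)$. By \eqref{weight}, $|Dq-H|\lesssim\kappa w_\lambda(y)$ on $B_L$. Together with \eqref{tails}, this gives $X_\lambda(y)\ge(1-C\kappa)X^0$.

\emph{Pairs in the core.}
On $B_L\times B_L$ we have $k_q=k_{Hx}+O(\kappa w_\lambda(y))$, and $k_{Hx}\ge0$ everywhere. By Lemma~\ref{gap}, these pairs contribute to $\Pi_q(g)$ at most
\[
 \Pi_{Hx}(g)+C\kappa X^0\le(2-2\delta_0+C\kappa)X^0\le(2-\delta_0)X_\lambda(y).
\]

\emph{The remaining pairs.}
By \eqref{chord}, $k_q(x,x')\le C(w_\lambda(x-y)+w_\lambda(x'-y))$. By symmetry in $x,x'$, the remaining pairs contribute at most $C\int w_\lambda(x-y)Vg^p\,dx$, where
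\[
 V=1_{|x|>L}V_g+I_\alpha*(1_{|x|>L}\,g^p).
\]
By \eqref{tails} and HLS, $\|V\|_{6/(3-\alpha)}\lesssim\kappa$. Lemma~\ref{shell} bounds this contribution by $C\kappa(X_\lambda(y)+\MM_\lambda(y))$. It remains to choose $\kappa$ with $C\kappa\le\min(\delta_0,\eps)$.
\end{proof}

\subsection{The interaction form and its radius}

For $h\in H^1$ put
\[
 \rho=|h|^2,\qquad j=\im(\bar h\nabla h),\qquad
 \mathbf T=\re(\nabla\bar h\otimes\nabla h),\qquad q=\nabla a_\lambda*\rho .
\]
Define the Gaussian density and the principal interaction form by
\begin{align}
 \Gamma_h(\lambda)&=\int\rho\,(\psi_\lambda*\rho)
 =c\lambda^3\int e^{-\lambda^2|\xi|^2/2}|\widehat\rho(\xi)|^2\,d\xi,\label{Gamma}\\
 \BB_\lambda(h)&=-\frac12\int\rho\,(\Delta^2a_\lambda*\rho)
 +2\iint H_\lambda(x-y):\big[\mathbf T(x)\rho(y)-j(x)\otimes j(y)\big]\,dx\,dy-\Pi_q(h).\notag
\end{align}
The function $\Gamma_h$ is increasing in $\lambda$. By \eqref{Gamma}, $\lambda^{-3}\Gamma_h$ is nonincreasing and has a positive limit at $\lambda=0$ when $h\ne0$. So for each $\theta>0$ the equation
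\begin{equation}\label{root}
 \Gamma_h(\lambda)=\theta\lambda^4
\end{equation}
has exactly one positive root.

\begin{proposition}[Coercivity at the selected radius]\label{coercive}
There are $\theta\in(0,1]$ and $\eta_0>0$ such that, if $h\in H^1$ lies within $\eta_0$ of $\CC$ in $\X$, then the root $\lambda$ of \eqref{root} satisfies
\[
 \BB_\lambda(h)\ge\tfrac12\theta\lambda,\qquad\|h\|_4^4\lesssim\lambda .
\]
\end{proposition}
\begin{proof}
Let $g=|h|$, and let $f\in\CC$ satisfy $\|h-f\|_{\X}\le\eta_0$.

\emph{Removing the phase.}
Write $j=gv$, with $v=0$ where $g=0$. Then $\mathbf T=\nabla g\otimes\nabla g+v\otimes v$ almost everywhere. Since $H_\lambda$ is even and nonnegative, the terms of $\BB_\lambda$ containing $v$ add up to
\[
 \iint H_\lambda(x-y)\Xi\cdot\Xi\,dx\,dy\ge0,\qquad\Xi=g(y)v(x)-g(x)v(y).
\]
The Fourier transform of $-\Delta\psi_\lambda$ is nonnegative. So \eqref{weight} and the linearity of $\Pi_q$ in $q$ give, for every $\lambda$,
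\begin{equation}\label{reduce}
 \BB_\lambda(h)\ge\lambda^{-3}\Gamma_h(\lambda)
 +\int\rho(y)\big[2X_\lambda(y)-\Pi_{\nabla a_\lambda(\cdot-y)}(g)\big]\,dy .
\end{equation}

\emph{The maximal function.}
Let $\tilde\rho=\lambda^{-3}1_{B_\lambda}*\rho$, and let $\tilde\rho^*$ be its Hardy--Littlewood maximal function. If $|y-y'|\le\lambda\le R$, then $\int_{B(y,R)}\rho\lesssim\int_{B(y',3R)}\tilde\rho$. Hence $\MM_\lambda(y)\lesssim\tilde\rho^*(y')$. Averaging in $y'$ gives
\[
 \int\rho\,\MM_\lambda\lesssim\int\tilde\rho\,\tilde\rho^*\lesssim\|\tilde\rho\|_2^2
 \lesssim\lambda^{-3}\Gamma_h(\lambda),
\]
with absolute constants. Apply Proposition~\ref{onebody} with a small absolute $\eps$. Then \eqref{reduce} yields $\BB_\lambda(h)\ge\frac12\lambda^{-3}\Gamma_h(\lambda)$ for all $\lambda\ge\Lambda r(f)$.

\emph{The size of the root.}
After decreasing $\eta_0$, we have $\Gamma_h(r(f))\ge c_1r(f)^4$ for some fixed $c_1\in(0,1]$. Indeed, otherwise scaling and compactness would give $h_n\to f_\infty\in\CC$ with $\Gamma_{h_n}(1)\to0$, and Fatou's lemma would force $f_\infty=0$. Put $\theta=c_1\Lambda^{-4}$. Then $\Gamma_h(\Lambda r(f))\ge\theta(\Lambda r(f))^4$, so the root is at least $\Lambda r(f)$. This proves the first inequality.

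For the second, use $1\lesssim e^{-\lambda^2|\xi|^2/2}+\lambda|\xi|$ and $\|\rho\|_{\dot H^{1/2}}\lesssim\|\nabla\rho\|_{3/2}\lesssim\|\nabla h\|_2^2$. They give
\[
 \|h\|_4^4=\|\rho\|_2^2\lesssim\lambda^{-3}\Gamma_h(\lambda)+\lambda\|\rho\|_{\dot H^{1/2}}^2\lesssim\lambda .\qedhere
\]
\end{proof}

\section{The averaged free wave and rigidity}\label{s:rigid}

\subsection{A finite-mass approximation}

Put
\[
 \beta(T)^2=\frac1T\int_0^T\mu(t)^2\,dt=\frac1T\int_0^T\|u(t)\|_4^4\,dt .
\]
This function is positive and, by Proposition~\ref{L4}, bounded. Hence there are arbitrarily large $T$ with $\beta(T')\le2\beta(T)$ for all $T'\ge T$. We consider only such $T$, and write $\beta=\beta(T)$. If $k\ge0$ is nonincreasing and constant on $(0,T]$, then
\begin{equation}\label{layer}
 \int_0^\infty k\mu\le2\beta\int_0^\infty k,\qquad
 \int_0^\infty k\mu^2\le4\beta^2\int_0^\infty k,
\end{equation}
because $k$ is a superposition of indicators of intervals $(0,T')$ with $T'\ge T$. Define
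\[
 l(t)=\frac1T\int_{2T}^{3T}e^{i(t-s)\Delta}u(s)\,ds,\qquad h=u-l,\qquad\eta=\|\nabla l(0)\|_2 .
\]

\begin{proposition}[The averaged free wave]\label{wave}
We have $\eta\to0$ as $T\to\infty$, and $h\in C_tH^1$. For $0\le t\le T$,
\[
 \|l(t)\|_\infty\lesssim T^{-1/2}\beta,\qquad
 \|l(t)\|_4^2\lesssim\eta\beta,\qquad
 \|h(t)\|_2^2\lesssim T^{1/2}\beta^2 .
\]
\end{proposition}
\begin{proof}
Expanding $\eta^2$ as a double average and using \eqref{decor} shows that $\eta\to0$.

If $t\le T$ and $\tau\ge2T$, then $\tau-t\ge\tau/2$. So \eqref{nowaste}, \eqref{kernel} and \eqref{layer} give
\[
 \|l(t)\|_\infty\lesssim\int_{2T}^\infty\tau^{-3/2}\mu(\tau)\,d\tau\lesssim T^{-1/2}\beta,\qquad
 \|P_Nl(t)\|_\infty\lesssim\int_{2T}^\infty\min(N^3,\tau^{-3/2})\mu(\tau)\,d\tau\lesssim N\beta .
\]
The $L^4$ bound follows from \eqref{refined}.

For the mass, fix $s\in[2T,3T]$ and let $h_s(t)=u(t)-e^{i(t-s)\Delta}u(s)$. This vanishes at $t=s$, so Proposition~\ref{flow}(e) applies. Integrate \eqref{mass} over $[t,s]$, and estimate the free wave in $L^\infty$ by \eqref{nowaste}:
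\[
 \|h_s(t)\|_2^2\lesssim\int_0^s\|F(u(\sigma))\|_1\|e^{i(\sigma-s)\Delta}u(s)\|_\infty\,d\sigma
 \lesssim\iint_{0<\sigma<s<\tau}\frac{\mu(\sigma)\mu(\tau)}{(\tau-\sigma)^{3/2}}\,d\sigma\,d\tau .
\]
Now $h$ is the average of $h_s$ over $s$. The proportion of $s\in[2T,3T]$ lying between $\sigma$ and $\tau$ is at most $\min(1,(\tau-\sigma)/T)$. Put $k(x)=x^{-3/2}\min(1,x/T)$ for $x>0$, so that $\|k\|_1=4T^{-1/2}$. By convexity and \eqref{layer},
\begin{align*}
 \|h(t)\|_2^2&\lesssim\iint_{0<\sigma<\min(\tau,3T)}k(\tau-\sigma)\big(\mu(\sigma)^2+\mu(\tau)^2\big)\,d\sigma\,d\tau\\
 &\lesssim\int_0^\infty\min\big(T^{-1/2},T\tau^{-3/2}\big)\mu(\tau)^2\,d\tau
 \lesssim T^{1/2}\beta^2 .
\end{align*}
Proposition~\ref{flow}(e) now gives $h\in C_tH^1$.
\end{proof}

\subsection{The interaction balance}

Take $T$ so large that $\eta\le\min(\eta_0,1)$. Then Proposition~\ref{coercive} applies to $h(t)$ at every time. Let $\rho,j,\mathbf T,q$ be the quantities attached to $h(t)$, and put
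\[
 M(t,\lambda)=\int q\cdot j=\iint\nabla a_\lambda(x-y)\cdot j(x)\rho(y)\,dx\,dy .
\]

\begin{lemma}[Balance at a fixed radius]\label{balance}
On $[0,T]$ we have $|M|\lesssim T^{3/4}\beta^3$ and $\partial_tM=\BB_\lambda(h)+\mathcal E$, where
\[
 \int_0^T\sup_{\lambda>0}|\mathcal E(t,\lambda)|\,dt\lesssim\eta\,T\beta^2+T^{3/4}\beta^3 .
\]
\end{lemma}
\begin{proof}
Write $F=F(u)$ and $\Sigma=-2\im(F\bar h)=2\im(F\bar l)$. The equation $i\partial_th+\Delta h=-F$ gives
\begin{equation}\label{local}
 \partial_t\rho=-2\dv j+\Sigma,\qquad
 \partial_tj=\tfrac12\nabla\Delta\rho-2\dv\mathbf T+\re(\bar h\nabla F-\bar F\nabla h).
\end{equation}
Integration by parts then gives
\[
 \partial_tM=\BB_\lambda(h)+\Pi_q(h)-\re\int\bar F(2q\cdot\nabla h+h\dv q)
 +\iint\nabla a_\lambda(x-y)\cdot j(x)\Sigma(y)\,dx\,dy .
\]
The integrated form of this linear identity extends from Schwartz data and forcing to $h(0)\in H^1$ and $F\in L^1_tH^1$, because $\nabla a_\lambda$ and its derivatives are bounded. For almost every $t$, both $u$ and $l$ belong to $W^{1,6}$. Substituting $h=u-l$ and using Lemma~\ref{pressure}, we find
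\[
 \mathcal E=\Pi_q(h)-\Pi_q(u)+\re\int\bar F(2q\cdot\nabla l+l\dv q)
 +\iint\nabla a_\lambda(x-y)\cdot j(x)\Sigma(y)\,dx\,dy .
\]

Let $m=\sup_{[0,T]}\|h\|_2\lesssim T^{1/4}\beta$. By \eqref{weight}, Cauchy--Schwarz and Hardy's inequality,
\[
 \|q\|_\infty\lesssim m^2,\qquad\|Dq\|_\infty+\|j\|_1\lesssim m,
\]
uniformly in $\lambda$. In particular $|M|\lesssim m^3$. By HLS and \eqref{holder},
\[
 |\Pi_q(h)-\Pi_q(u)|\lesssim\|Dq\|_\infty\big\||h|^p-|u|^p\big\|_{6/p}
 \lesssim m\|l\|_\infty\big(\mu+\|l\|_4^2\big).
\]
In the other terms use $\|F\|_{6/5}\lesssim1$ against $\nabla l$, and $\|F\|_1\lesssim\mu$ against $l$. This gives
\[
 |\mathcal E|\lesssim m^2\|\nabla l\|_6+m\|l\|_\infty\big(\mu+\|l\|_4^2\big).
\]
Since $l$ is a free wave, Strichartz gives $\int_0^T\|\nabla l\|_6\,dt\lesssim T^{1/2}\eta$. So the first term has integral $O(\eta T\beta^2)$. By Proposition~\ref{wave}, the integral of the second is $O(T^{1/4}\beta\cdot T^{-1/2}\beta\cdot T\beta)$.
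\end{proof}

Let $\lambda(t)$ be the root of \eqref{root} for $h(t)$. As in \cite{SZ,CH}, its motion costs almost nothing.

\begin{lemma}[Motion of the radius]\label{motion}
The function $\lambda(t)$ is $C^1$, and $\lambda'(t)\,\partial_\lambda M(t,\lambda(t))\ge-C\eta^2\lambda(t)$.
\end{lemma}
\begin{proof}
Put $J=\iint\nabla\psi_\lambda(x-y)\cdot j(x)\rho(y)\,dx\,dy$ and $K=\int\Sigma\,(\psi_\lambda*\rho)$. By \eqref{weight} and \eqref{local},
\[
 \partial_\lambda M=J,\qquad\partial_t\Gamma_h=4J+2K .
\]
The functions $\rho,j,\Sigma$ are continuous in time with values in $L^1$, so $\Gamma_h$ is $C^1$ in $(t,\lambda)$. Since $\lambda^{-3}\Gamma_h$ is nonincreasing, at the root we have
\[
 \Theta:=4\theta\lambda^3-\partial_\lambda\Gamma_h\ge\theta\lambda^3 .
\]
The implicit function theorem gives $\lambda'=(4J+2K)/\Theta$. Therefore
\[
 \lambda'J=\frac{4J^2+2JK}\Theta\ge-\frac{K^2}{4\theta\lambda^3}.
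\]
Cauchy--Schwarz on the Fourier side gives $\|\psi_\lambda*\rho\|_\infty^2\le\psi_\lambda(0)\Gamma_h(\lambda)=\theta\lambda^4$. Also $\|\Sigma\|_1\le2\|F(u)\|_{6/5}\|l\|_6\lesssim\eta$. Hence $K^2\lesssim\eta^2\theta\lambda^4$.
\end{proof}

\subsection{The contradiction}

\begin{theorem}[Rigidity]\label{rigid}
The solution of Proposition~\ref{halfline} does not exist.
\end{theorem}
\begin{proof}
The derivative $\partial_\lambda M$ is jointly continuous. The derivative $\partial_tM$ is continuous in $\lambda$ and is dominated, locally uniformly in $\lambda$, by an integrable function of $t$. So the chain rule applies to $M(t,\lambda(t))$. By Proposition~\ref{coercive} and Lemmas~\ref{balance} and \ref{motion},
\[
 \big(\tfrac12\theta-C\eta^2\big)\int_0^T\lambda(t)\,dt\lesssim\eta\,T\beta^2+T^{3/4}\beta^3 .
\]
For large $T$ the coefficient on the left is at least $\theta/4$. On the other hand, Propositions~\ref{coercive} and \ref{wave} give
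\[
 T\beta^2=\int_0^T\|u\|_4^4\,dt\lesssim\int_0^T\big(\|h\|_4^4+\|l\|_4^4\big)\,dt
 \lesssim\int_0^T\lambda(t)\,dt+\eta^2T\beta^2 .
\]
Combining the two inequalities and dividing by $T\beta^2>0$, we obtain
\[
 1\lesssim\eta+T^{-1/4}\beta .
\]
The right side tends to zero along the chosen times $T\to\infty$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assumption $E_c<E(W)$ led to both Proposition~\ref{halfline} and Theorem~\ref{rigid}. Hence $E_c=E(W)$, and the maximal solution with subthreshold datum $u_0$ has finite $Z$ norm. It is bounded in $\X$ by \eqref{trap}. Proposition~\ref{flow}(c) shows that it is global and scatters in both directions, and Proposition~\ref{flow}(b) gives uniqueness. Finally, interpolation gives $\nabla u\in L^\infty_tL^2_x\cap L^2_tL^6_x\subset L^{10}_tL^{30/13}_x$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} A. K. Arora and S. Roudenko, Global behavior of solutions to the focusing generalized Hartree equation, arXiv:1904.05339.
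\bibitem{Au} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, J. Differential Geom. 11 (1976).
\bibitem{B} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, J. Amer. Math. Soc. 12 (1999).
\bibitem{BL} H. Brezis and E. H. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983).
\bibitem{CH} P.-H. Chung and D. Han, Unconditional scattering below the ground state for the three-dimensional focusing energy-critical generalized Hartree equation, arXiv:2610.35700.
\bibitem{CH2} P.-H. Chung and D. Han, Threshold scattering for the three-dimensional focusing energy-critical nonlinear Schr\"odinger equation, arXiv:2610.10658.
\bibitem{CHH} P.-H. Chung, A. Haque and D. Han, Scattering criteria for the three-dimensional focusing energy-critical generalized Hartree equation, arXiv:2608.06498.
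\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, Ann. of Math. 167 (2008).
\bibitem{Do} B. Dodson, Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1996--1997, \'Ecole Polytechnique.
\bibitem{GX} C. M. Guzm\'an and C. Xu, The energy-critical inhomogeneous generalized Hartree equation in 3D, arXiv:2305.00972.
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, Invent. Math. 166 (2006).
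\bibitem{KV5} R. Killip and M. Visan, The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher, Amer. J. Math. 132 (2010).
\bibitem{KV3} R. Killip and M. Visan, Global well-posedness and scattering for the defocusing quintic NLS in three dimensions, Anal. PDE 5 (2012).
\bibitem{LMZ} D. Li, C. Miao and X. Zhang, The focusing energy-critical Hartree equation, J. Differential Equations 246 (2009).
\bibitem{L} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983).
\bibitem{MXZ} C. Miao, G. Xu and L. Zhao, Global well-posedness, scattering and blow-up for the energy-critical, focusing Hartree equation in the radial case, Colloq. Math. 114 (2009).
\bibitem{MVS} V. Moroz and J. Van Schaftingen, Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics, J. Funct. Anal. 265 (2013).
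\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{SZ} Q. Su and Z. Zhao, Scattering below the ground state for the three-dimensional focusing energy-critical NLS, arXiv:2609.30228.
\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. 110 (1976).
\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, Minimal-mass blowup solutions of the mass-critical NLS, Forum Math. 20 (2008).
\bibitem{ISP} Global well-posedness and scattering for the mass-critical NLS with an inverse-square potential, preprint, arXiv:2612.07336.
\end{thebibliography}

\end{document}
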